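\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Critical lattices of non-convex $L_p$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<p<1$, let $\Delta_p$ be the critical determinant of the region $|x|^p+|y|^p<1$. Mordell and Watson found $\Delta_p$ for $p\ge0.33$ in 1945.

We determine $\Delta_p$ exactly, together with all critical lattices, for every sufficiently small $p$ outside an explicit exceptional set. The part of this set in $(0,\varepsilon]$ has measure at most $e^{-1/\sqrt\varepsilon}$. There are exactly two critical lattices. Both are square, and their slope is the largest solution of a finite system of inequalities in one variable. We show that the exceptional set cannot be removed from the formula, and that even on this set square lattices are optimal up to an exponentially small error.

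As an application, we describe the Dirichlet non-improvable numbers for these quasi-norms by their continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical background}
A lattice $\Lambda\subset\R^2$ is \emph{admissible} for an open star domain if the domain contains no non-zero point of $\Lambda$. The least determinant of an admissible lattice is the \emph{critical determinant}, and admissible lattices with this determinant are called \emph{critical}. The basic non-convex example is $|xy|<1$. It is settled by a theorem of Korkine and Zolotareff, see \cite[Chapter II]{Cas}.

\medskip
\noindent{\bf Theorem A.} {\it Suppose that $|xy|\ge\det\Lambda/\sqrt5$ at all non-zero points of a lattice $\Lambda$. Then, in a suitable basis of $\Lambda$, the form $xy$ is a multiple of $m^2-mn-n^2$.}
\medskip

Another classical family consists of the balls
$$
\cB_p=\{(x,y)\in\R^2:\ |x|^p+|y|^p<1\}.
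$$
We write $\Delta_p$ for the critical determinant of $\cB_p$. For $p>1$, $p\ne2$, Minkowski conjectured that every critical lattice is one of two explicit lattices, up to the symmetries of $\cB_p$. A computer-assisted proof was given by Glazunov, Golovanov and Malyshev \cite{GGM}. Moshchevitin and Shulga \cite{MS} found errors in it and verified the conjecture independently.

\subsection{Mordell's problem}
For $0<p<1$ the ball $\cB_p$ is not convex, and Minkowski's methods do not apply. This case was taken up by Mordell \cite{Mo}. His candidates are multiples of the square lattices
$$
\Lambda(\xi)=\{(m+n\xi,\ m\xi-n):\ m,n\in\Z\},\qquad \det\Lambda(\xi)=1+\xi^2 .
$$
His work was completed by Watson \cite{Wa}; see also \cite[Theorem 2.2]{ADHW}.

\medskip
\noindent{\bf Theorem B.} {\it Let $j_p\in(0,1)$ be the root of $(1+j)^p+(1-j)^p=1+j^p$. If $0.33\le p<1$, then a multiple of $\Lambda(j_p)$ is critical for $\cB_p$, and $\Delta_p=(1+j_p^2)(1+j_p^p)^{-2/p}$.}
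\medskip

Slightly below $p=0.33$ Mordell's lattice ceases to be admissible, and his expression is only a lower bound for $\Delta_p$. Andersen, Duke, Hacking and Woodall \cite{ADHW} used this bound to extend the continued fractions of \cite{AD} to $0<p<1$. It has the right size, namely $\sqrt5\cdot4^{-1/p}(1+o(1))$ as $p\to0$. To our knowledge, however, no critical lattice has been identified beyond the range of Mordell and Watson.

\medskip
\noindent{\bf Problem I.} {\it Find the critical determinant and the critical lattices of $\cB_p$ when $p$ is small.}
\medskip

Put $\varphi=(1+\sqrt5)/2$ and $g=1/\varphi$. Let $\cA_p$ be the set of all $\xi\in[g,1]$ such that
\begin{equation}\label{eq:system}
|m+n\xi|^p+|m\xi-n|^p\ge1+\xi^p\qquad\text{for all }(m,n)\in\Z^2\setminus\{(0,0)\}.
\end{equation}
The left-hand side is at least $(m^2+n^2)^{p/2}$, so only the finitely many pairs with $m^2+n^2<4^{1/p}$ matter. The set $\cA_p$ is closed, and it contains $g$ by Lemma \ref{lem:mono}. Define
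$$
\xi_p=\max\cA_p .
$$
In the range of Theorem B one has $\xi_p=j_p$. We solve Problem I for all but a very thin set of small exponents.

\begin{theorem}\label{thm:intro}
There exist $p_1>0$ and a set $\cE$ with the following properties. For every $\varepsilon\le p_1$, the outer Lebesgue measure of $\cE\cap(0,\varepsilon]$ is at most $e^{-1/\sqrt\varepsilon}$. For every $p\in(0,p_1]\setminus\cE$,
\begin{equation}\label{eq:formula}
\Delta_p=\frac{1+\xi_p^2}{(1+\xi_p^p)^{2/p}},
\end{equation}
and $\cB_p$ has exactly two critical lattices: $(1+\xi_p^p)^{-1/p}\Lambda(\xi_p)$ and its reflection in a coordinate axis.
\end{theorem}

The set $\cE$ is defined in \eqref{eq:E} in terms of the function $p\mapsto\xi_p$. Some exceptional set is necessary, because \eqref{eq:formula} fails on intervals arbitrarily close to $0$; see Corollary \ref{cor:size}. This leaves the following counterpart of Minkowski's conjecture.

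\medskip
\noindent{\bf Problem II.} {\it Does $\cB_p$ have a square critical lattice for every $0<p<1$?}
\medskip

Let $\Delta_p^{\square}$ be the least determinant of a square lattice admissible for $\cB_p$. Throughout the paper we put
\begin{equation}\label{eq:rho}
\kappa=\log\frac3{\sqrt5},\qquad T=\sqrt{\kappa/p},\qquad \rho=\rho_p=e^{-2T}.
\end{equation}
Note that $2\sqrt\kappa=1.084\ldots$ The next result has no exceptional set.

\begin{theorem}\label{thm:square}
For all sufficiently small $p$ we have $\Delta_p\le\Delta_p^\square\le\Delta_p\,(1+O(\rho^2))$.
\end{theorem}

These theorems do not solve Mordell's problem for every $p$. We do not compute $p_1$ or treat the exponents between $p_1$ and the range of Theorem B, and Problem II remains open on $\cE$.

The proof of Theorem \ref{thm:intro} rests on a comparison between different exponents. From a critical lattice other than the two listed above we construct a square lattice which satisfies \eqref{eq:system} for a slightly larger exponent. This forces the monotone function $\xi_p$ to rise steeply just to the right of $p$. Its total variation near $0$ is exponentially small, so this can happen only rarely.

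\subsection{Structure of the paper}
Section \ref{sec:aux} introduces coordinates on the space of lattices and relates them to continued fractions. Section \ref{sec:main} states the criterion behind Theorem \ref{thm:intro}, a description of $\xi_p$, and two corollaries. Section \ref{sec:golden} studies lattices close to $\Lambda(g)$, and Section \ref{sec:local} shows that all critical lattices are of this kind. The theorems are proved in Sections \ref{sec:proofmain}--\ref{sec:proofsquare}, and the corollaries in Section \ref{sec:cor}.

\section{Auxiliary facts}\label{sec:aux}

We write $\ell=\log\varphi$ and use the identities $g+g^2=1$, $2+g=\varphi^2$ and $1+g^2=g\sqrt5$. Implied constants are absolute unless we say otherwise, and $o(1)$ refers to $p\to0$.

\subsection{The distance function}
For $\z=(x,y)$ put
$$
G_p(\z)=\Bigl(\frac{|x|^p+|y|^p}{2}\Bigr)^{2/p}.
$$
This function is homogeneous of degree $2$, increases with $|x|$ and $|y|$, and satisfies
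$$
|xy|\le G_p(\z)\le\max(x^2,y^2).
$$
Let $t(\z)=\frac12\log|x/y|$. If $xy\ne0$, then
\begin{equation}\label{eq:w}
G_p(\z)=|xy|\,e^{w_p(t(\z))},\qquad w_p(t)=\frac2p\log\cosh pt=\int_0^{|t|}2\tanh pu\,du .
\end{equation}
We have $w_p(t)\le pt^2$ and $w_p(t)=pt^2+O(p^3t^4)$. Hence, for bounded $h$,
\begin{equation}\label{eq:three}
\sqrt5\,e^{w_p(T+h)}=3+6h\sqrt{\kappa p}+O(p).
\end{equation}

Define
$$
\gamma_p(\Lambda)=\frac{\min\{G_p(\z):\z\in\Lambda,\ \z\ne0\}}{\det\Lambda},\qquad
\gamma_p=\max_\Lambda\gamma_p(\Lambda).
$$
The maximum exists by Mahler's compactness theorem \cite[Chapter V]{Cas}, and $\Delta_p=4^{-1/p}/\gamma_p$. We call $\Lambda$ \emph{extremal} if $\gamma_p(\Lambda)=\gamma_p$. Extremal lattices are precisely the multiples of critical ones. Since $G_{p'}/G_p\to1$ uniformly as $p'\to p$, the number $\gamma_p$ is continuous in $p$.

\subsection{Lattices and continued fractions}
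For $\xi,\eta\in(0,1]$ and $s\in\R$, let
$$
\Lambda(\xi,\eta,s)=\bigl\{\bigl(e^{s}(m+n\eta),\ e^{-s}(m\xi-n)\bigr):\ m,n\in\Z\bigr\}.
$$
Its determinant is $D=1+\xi\eta$, and $\Lambda(\xi,\xi,0)=\Lambda(\xi)$. Rotation through a right angle preserves $G_p$ and maps $\Lambda(\xi,\eta,s)$ to $\Lambda(\eta,\xi,-s)$.

Put $\tau(\xi)=-\frac12\log\xi$ and
$$
\Psi(\xi,\eta,s)=\log\frac{\xi}{1+\xi\eta}+w_p(\tau(\xi)+s).
$$
The points with $(m,n)=(1,0)$ and $(0,1)$ give
\begin{equation}\label{eq:central}
\log\gamma_p(\Lambda(\xi,\eta,s))\le\min\bigl(\Psi(\xi,\eta,s),\ \Psi(\eta,\xi,-s)\bigr).
\end{equation}

Write $\xi=[0;a_1,\ldots,a_j,\alpha_{j+1}]$ with $\alpha_{j+1}\in[1,\infty]$. Let $n_j/m_j$ be the convergents, starting from $(m_{-1},n_{-1})=(0,1)$ and $(m_0,n_0)=(1,0)$. Put
$$
x_j=m_j+n_j\eta,\qquad y_j=|m_j\xi-n_j|,\qquad \beta_j=x_{j-1}/x_j .
$$
Then $\beta_0=\eta$, $\beta_j=1/(a_j+\beta_{j-1})$ and $y_{j-1}/y_j=\alpha_{j+1}$. The determinant identity $x_jy_{j-1}+x_{j-1}y_j=D$ gives Perron's formula
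\begin{equation}\label{eq:perron}
x_jy_j=D/\lambda_j,\qquad \lambda_j=\alpha_{j+1}+\beta_j .
\end{equation}

We denote a block of $k$ ones by $1^k$. Every $\xi\in(0,1]$ other than $g$ can be written as $[0;1^k,\alpha]$ with $k\ge0$ and $\alpha\in[2,\infty]$. In this case
\begin{equation}\label{eq:ones}
(-1)^{k+1}(\xi-g)\asymp\varphi^{-2k},\qquad x_k\asymp\varphi^k,\qquad \beta_k=g+O(\varphi^{-2k}).
\end{equation}

\subsection{Square lattices}
For $0<p<1$, the quotient
\begin{equation}\label{eq:euclid}
\frac{G_p(\z)}{x^2+y^2}=\frac{e^{w_p(t)}}{2\cosh 2t},\qquad t=t(\z),
\end{equation}
strictly decreases with $|t|$, since $\tanh pu<\tanh2u$ for $u>0$. In particular,
$$
f_p(\xi)=\frac{G_p(1,\xi)}{1+\xi^2}=e^{\Psi(\xi,\xi,0)}
$$
is strictly increasing on $(0,1]$.

Call a non-zero point $\z\in\Lambda(\xi)$ \emph{$p$-short} if $G_p(\z)<G_p(1,\xi)$. A number $\xi\in[g,1]$ belongs to $\cA_p$ exactly when $\Lambda(\xi)$ has no $p$-short point, and then
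\begin{equation}\label{eq:lower}
\gamma_p\ge\gamma_p(\Lambda(\xi))=f_p(\xi)\ge f_p(g)=\frac{e^{w_p(\ell/2)}}{\sqrt5}.
\end{equation}
The lattice $\Lambda(\xi)$ is invariant under rotation through a right angle. So if it has a $p$-short point, it has one with $x\ge|y|$.

The lattice $\Lambda(g)$ consists of the points $(x,gx')$, where $x=m+ng\in\Z[g]$ and $x'=m-n\varphi$ is its conjugate. It is invariant under $\operatorname{diag}(\varphi,-g)$, and on it $xy=g(m^2-mn-n^2)$. The units of $\Z[g]$ are the numbers $\pm\varphi^k$. Therefore every non-zero $\z\in\Lambda(g)$ satisfies
\begin{equation}\label{eq:goldenpoints}
|xy|\ge2g,\qquad\text{or}\qquad |xy|=g\ \text{ and }\ t(\z)\in(\Z+\tfrac12)\ell .
\end{equation}
In the second case, $|t(\z)|=\ell/2$ only when $m^2+n^2=1$.

\begin{lemma}\label{lem:mono}
If $0<p<p'<1$, then $g\in\cA_p\subset\cA_{p'}$. In particular, $\xi_p$ is a non-decreasing function of $p$.
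\end{lemma}

\begin{proof}
A non-zero $\z\in\Lambda(\xi)$ has $x^2+y^2\ge1+\xi^2$. If $|t(\z)|\le\tau(\xi)$, then by \eqref{eq:euclid} it is not short for any exponent. If $|t(\z)|>\tau(\xi)$, then \eqref{eq:w} gives
\begin{equation}\label{eq:gain}
\log\frac{G_{p'}(\z)}{G_{p'}(1,\xi)}-\log\frac{G_{p}(\z)}{G_{p}(1,\xi)}
=\int_{\tau(\xi)}^{|t(\z)|}2(\tanh p'u-\tanh pu)\,du\ge0 .
\end{equation}
By continuity this also holds on the axes, where $|t(\z)|=\infty$. Hence $\cA_p\subset\cA_{p'}$. Finally, if $\xi=g$ and $|t(\z)|>\tau(g)$, then $\z$ is not $p$-short, by \eqref{eq:w} and the inequality $|xy|\ge g$.
\end{proof}

\section{Main results and corollaries}\label{sec:main}

The exceptional set in Theorem \ref{thm:intro} is
\begin{equation}\label{eq:E}
\cE=\bigl\{p\in(0,\tfrac12):\ \xi_{p+h}-\xi_p>ph\ \text{ for some }h\in(0,p]\bigr\}.
\end{equation}
Its definition involves only square lattices.

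\begin{theorem}\label{thm:criterion}
Let $p\notin\cE$ be sufficiently small. Then the extremal lattices are exactly the multiples of $\Lambda(\xi_p)$ and of its reflection in a coordinate axis.
\end{theorem}

The next theorem describes the beginning of the continued fraction of $\xi_p$.

\begin{theorem}\label{thm:pattern}
For all sufficiently small $p$,
$$
\xi_p=[0;1^k,2,2,\varphi+O(\sqrt p)],\qquad\text{where $k$ is odd and }\ k=T/\ell+O(1).
$$
In particular, $\xi_p-g\asymp\rho$.
\end{theorem}

\begin{remark}
If $p$ is rational, then $\cA_p$ is a semialgebraic set defined over the real algebraic numbers. So $\xi_p$ is an algebraic number, which can be computed from \eqref{eq:system}.
\end{remark}

The first corollary shows that the error in Theorem \ref{thm:square} is the square of the error made by using $\Lambda(g)$. It also shows that Theorem \ref{thm:intro} needs an exceptional set.

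\begin{corollary}\label{cor:size}
{\rm({\bf a})} For all sufficiently small $p$ we have $\gamma_p/f_p(g)-1\asymp\rho$.

{\rm({\bf b})} Every interval $(0,\varepsilon)$ contains an open interval on which $\Delta_p$ is strictly smaller than the right-hand side of \eqref{eq:formula}.
\end{corollary}

For an irrational $\theta=[b_0;b_1,b_2,\ldots]$ and $Q\ge1$, let
$$
\Lambda_\theta(Q)=\{(q/Q,\ Q(q\theta-a)):\ q,a\in\Z\}.
$$
As in the convex case \cite{AD,MS}, we say that $\theta$ is \emph{$p$-Dirichlet non-improvable} if
$$
\limsup_{Q\to\infty}\gamma_p(\Lambda_\theta(Q))=\gamma_p .
$$
For $p\ge1$, Moshchevitin and Shulga \cite{MS} translated the list of critical lattices into a list of continued fraction patterns. Their argument, applied to Theorem \ref{thm:criterion}, gives the following.

\begin{corollary}\label{cor:dirichlet}
Let $p\notin\cE$ be sufficiently small. Then $\theta$ is $p$-Dirichlet non-improvable if and only if
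$$
[0;b_{\nu+1},b_{\nu+2},\ldots]\to\xi_p\qquad\text{and}\qquad[0;b_\nu,b_{\nu-1},\ldots,b_1]\to\xi_p
$$
along some sequence of indices $\nu\to\infty$. In particular, such a $\theta$ contains the pattern $2,2,1^{2k},2,2$ infinitely often, where $k$ is as in Theorem \ref{thm:pattern}.
\end{corollary}

\section{Lattices close to $\Lambda(g)$}\label{sec:golden}

From now on $p$ is sufficiently small. We first show that short points lie very close to the axes.

\begin{lemma}\label{lem:short}
Let $C>0$ be fixed, $|\xi-g|\le C\rho$ and $p\le p'\le2p$. If $(x,y)\in\Lambda(\xi)$ is $p'$-short and $x\ge|y|$, then
$$
|y|/x\ll\rho,\qquad\text{that is,}\qquad t(x,y)\ge T-O(1).
$$
Here $\rho$ and $T$ refer to $p$, and the implied constants depend on $C$.
\end{lemma}

\begin{proof}
Let $\z=(x,y)$ correspond to $(m,n)$, and put $R^2=m^2+n^2$. The four points with $R=1$ are not short, so $R\ge\sqrt2$. We have $x\asymp R$ and $|xy|<G_{p'}(1,\xi)\le1$. It is therefore enough to prove that $\rho R^2\gg1$.

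Suppose that $\rho R^2\le c$, where $c>0$ is a small constant. Let $\z^0$ be the point of $\Lambda(g)$ corresponding to $(m,n)$. Its coordinates are $O(R)$ and their product is at least $g$ in absolute value, so both are $\gg1/R$. They differ from the coordinates of $\z$ by $O(\rho R)$. Hence
$$
G_{p'}(\z)=G_{p'}(\z^0)(1+O(\rho R^2)),\qquad G_{p'}(1,\xi)=G_{p'}(1,g)(1+O(\rho)).
$$
As $\z$ is short, the number $L=\log\bigl(G_{p'}(\z^0)/G_{p'}(1,g)\bigr)$ satisfies $L\ll\rho R^2$.

On the other hand, \eqref{eq:goldenpoints} gives $L\gg\min(1,p\log^2R)$. Indeed, in the first case of \eqref{eq:goldenpoints} we have $L\ge\log2-o(1)$. In the second case $|t(\z^0)|\ge3\ell/2$ and $|t(\z^0)|\asymp\log R$, while
$$
L\ge\int_{\ell/2}^{|t(\z^0)|}2\tanh pu\,du .
$$
Thus
\begin{equation}\label{eq:contr}
\min(1,p\log^2R)\ll\rho R^2 .
\end{equation}
The function $R^2/\log^2R$ is bounded on $[\sqrt2,e]$ and increasing for $R\ge e$. For $R\le\sqrt c\,e^{T}$ and small $p$, it is therefore $O(c\,e^{2T}/T^2)=O(cp/\rho)$. Hence $\rho R^2\ll c\min(1,p\log^2R)$. This contradicts \eqref{eq:contr} if $c$ is small enough.
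\end{proof}

The number $3$ in \eqref{eq:rho} is the first accumulation point of the Markov spectrum. It enters the next proof through Markov's identity $[2;2,X]+[0;1,1,X]=3$ at $X=\varphi$; see \cite[Chapter 1]{CF}.

\begin{lemma}\label{lem:tail}
Let $\xi,\eta\in[\frac12,1]$ and $|s|\le1$. Suppose that $\gamma_p(\Lambda(\xi,\eta,s))\ge1/\sqrt5$. Then, in the notation of \eqref{eq:perron},
\begin{equation}\label{eq:threshold}
\min(\lambda_j,4)\le\sqrt5\,e^{w_p(\log x_j+2)}\qquad(j\ge0).
\end{equation}
Moreover, $\xi=g+O(\rho)$ and $\eta=g+O(\rho)$.
\end{lemma}

\begin{proof}
Put $\lambda=\min(\lambda_j,4)$. By \eqref{eq:perron} we have $y_j\le D/(\lambda x_j)$. Therefore
$$
\frac D{\sqrt5}\le G_p\Bigl(e^sx_j,\ \frac{e^{-s}D}{\lambda x_j}\Bigr)=\frac D\lambda\,e^{w_p(t)},\qquad t=\log x_j+s+\frac12\log\frac\lambda D .
$$
Since $x_j\ge1$, $1\le\lambda\le4$ and $1\le D\le2$, we have $|t|\le\log x_j+2$. This proves \eqref{eq:threshold}.

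Suppose that $\xi\ne g$, and write $\xi=[0;1^k,\alpha]$ with $\alpha\in[2,\infty]$. Then $\beta_k\ge\frac12$, so $\lambda_k\ge\frac52>\sqrt5$. Now \eqref{eq:threshold} and the bound $w_p(t)\le pt^2$ give $k\gg T$. In particular $\varphi^{-2k}=O(p)$, and $\beta_k=g+O(p)$ by \eqref{eq:ones}.

If $\alpha\ge2+g^2$, then $\lambda_k\ge3-O(p)$. If $\alpha<2+g^2$, then $a_{k+1}=2$ and
$$
\lambda_{k+1}=\frac1{\alpha-2}+\frac1{2+\beta_k}\ge(2+g)+g^2-O(p)=3-O(p).
$$
In both cases \eqref{eq:threshold} yields $p\,(k\ell+O(1))^2\ge\kappa-O(p)$. So $k\ell\ge T-O(1)$, and $\xi=g+O(\rho)$ by \eqref{eq:ones}. The same argument for the rotated lattice $\Lambda(\eta,\xi,-s)$ gives $\eta=g+O(\rho)$.
\end{proof}

By \eqref{eq:lower}, the lemma applies to $\Lambda(\xi_p)$. Hence
\begin{equation}\label{eq:xiupper}
0\le\xi_p-g\ll\rho_p .
\end{equation}

\section{Localization of extremal lattices}\label{sec:local}

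\begin{proposition}\label{prop:local}
Up to scaling and reflection in a coordinate axis, every extremal lattice has the form $\Lambda(\xi,\eta,s)$ with
\begin{equation}\label{eq:local}
\xi=g+O(\rho),\qquad\eta=g+O(\rho),\qquad s=O(\rho/p).
\end{equation}
\end{proposition}

\begin{proof}
Take any sequence of exponents tending to $0$, and for each of them an extremal lattice of determinant $1$. By \eqref{eq:lower}, all non-zero points of these lattices have $\max(x^2,y^2)\ge1/\sqrt5$. By Mahler's theorem a subsequence converges to a lattice $\Lambda$. Since $G_p\to|xy|$ uniformly on compact sets, $\Lambda$ satisfies the hypothesis of Theorem A.

Factoring $m^2-mn-n^2$ and using the rotational symmetry of $\Lambda(g)$, we see that $\Lambda$ is the image of $\Lambda(g)$ under a diagonal matrix. Recall that $\operatorname{diag}(\varphi,-g)$ preserves $\Lambda(g)$. So, up to scaling and reflection, $\Lambda=\Lambda(g,g,s_0)$ with $|s_0|\le\ell/2$. Every lattice near this one is a multiple of some $\Lambda(\xi,\eta,s)$ with $(\xi,\eta,s)$ near $(g,g,s_0)$.

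It follows that for small $p$ every extremal lattice is, up to scaling and reflection, of the form $\Lambda(\xi,\eta,s)$ with $\xi,\eta\in[\frac12,1]$ and $|s|\le3\ell/4$. Lemma \ref{lem:tail} gives the first two estimates in \eqref{eq:local}. Then \eqref{eq:central} and \eqref{eq:lower} give
$$
w_p(\ell/2-|s|)\ge w_p(\ell/2)-O(\rho).
$$
For $|s|\le3\ell/4$ we have $\bigl|\ell/2-|s|\bigr|\le\ell/2-|s|/3$, and so
$$
w_p(\ell/2)-w_p(\ell/2-|s|)\gg p|s|.
$$
This proves the third estimate.
\end{proof}

The next lemma says that an extremal lattice can do as well as the value $f_p(\zeta)$ only by moving one of its two parameters above $\zeta$.

\begin{lemma}\label{lem:central}
Let $\Lambda(\xi,\eta,s)$ be an extremal lattice satisfying \eqref{eq:local}. Let $\zeta=g+O(\rho)$ be such that $f_p(\zeta)\le\gamma_p$, and put $\delta=\max(|\xi-\zeta|,|\eta-\zeta|)$. Then
\begin{equation}\label{eq:push}
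\max(\xi,\eta)\ge\zeta+\delta/2,\qquad |s|\le4\delta/p .
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
\gamma_p\le f_p(\max(\xi,\eta)).
\end{equation}
\end{lemma}

\begin{proof}
At points within $o(1)$ of $(g,g,0)$, direct differentiation gives
\begin{equation}\label{eq:derivs}
\frac{\partial\Psi}{\partial\xi}=\frac{\varphi^2}{\sqrt5}+o(1),\qquad
\frac{\partial\Psi}{\partial\eta}=-\frac1{\sqrt5}+o(1),\qquad
\frac{\partial\Psi}{\partial s}=p\ell\,(1+o(1)).
\end{equation}
Put $u=\xi-\zeta$, $v=\eta-\zeta$ and $\sigma=\sqrt5\,\ell ps$. By \eqref{eq:central}, both $\Psi(\xi,\eta,s)$ and $\Psi(\eta,\xi,-s)$ are at least $\Psi(\zeta,\zeta,0)$. The mean value theorem gives
$$
\varphi^2u-v+\sigma\ge-o(1)(\delta+|\sigma|),\qquad
\varphi^2v-u-\sigma\ge-o(1)(\delta+|\sigma|).
$$
Since $\varphi^2+1<4$, these inequalities imply $|\sigma|\le4\delta$. As $\sqrt5\,\ell>1$, we get $|s|\le4\delta/p$.

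Adding the two inequalities, we obtain $u+v\ge-o(1)\,\delta$. If we had $\max(u,v)<\delta/2$, then $\delta>0$, $\min(u,v)=-\delta$ and $u+v<-\delta/2$, which is impossible. This proves \eqref{eq:push}.

Suppose that \eqref{eq:upper} fails. Then we may take $\zeta=\max(\xi,\eta)$, and \eqref{eq:push} gives $\delta=s=0$. The lattice is then $\Lambda(\zeta)$, and \eqref{eq:central} gives $\gamma_p\le f_p(\zeta)$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:criterion} and \ref{thm:intro}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\Lambda=\Lambda(\xi,\eta,s)$ be an extremal lattice as in Proposition \ref{prop:local}. By \eqref{eq:lower} and \eqref{eq:xiupper}, Lemma \ref{lem:central} applies with $\zeta=\xi_p$. If $\delta=0$, then $s=0$ and $\Lambda=\Lambda(\xi_p)$. Extremal lattices exist, and their set is invariant under scaling and reflection. So it is enough to show that $\delta>0$ implies $p\in\cE$.

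Assume that $\delta>0$. After a rotation we may suppose that $\xi\ge\eta$. Then
\begin{equation}\label{eq:above}
\xi\ge\xi_p+\delta/2,\qquad |\xi-\eta|\le2\delta,\qquad|s|\le4\delta/p,\qquad\delta=O(\rho).
\end{equation}
Put $p'=p+K\delta$, where $K$ is a large absolute constant to be chosen below. For small $p$ we have $p'\le2p$. We claim that $\xi\in\cA_{p'}$.

Suppose not. Then $\Lambda(\xi)$ has a $p'$-short point $\z=(x,y)=(m+n\xi,\ m\xi-n)$ with $x\ge|y|$. Since $|n|\ll x$, the point of $\Lambda$ corresponding to $(m,n)$ is
$$
\tilde\z=\bigl(e^sx\,(1+O(\delta)),\ e^{-s}y\bigr).
$$
Hence $G_p(\z)=G_p(\tilde\z)\,e^{O(\delta/p)}$. As $\Lambda$ is extremal,
$$
G_p(\tilde\z)\ge(1+\xi\eta)\,\gamma_p\ge(1+\xi\eta)f_p(\xi_p)=G_p(1,\xi)\,e^{O(\delta)}.
$$
So there is an absolute constant $C_1$, independent of $K$, such that
\begin{equation}\label{eq:loss}
\log\frac{G_p(\z)}{G_p(1,\xi)}\ge-\frac{C_1\delta}{p}.
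\end{equation}

We now raise the exponent from $p$ to $p'$. By Lemma \ref{lem:short} we have $t(\z)\ge T/2$. For $0\le u\le T/2$ we have $p'u\le pT=o(1)$, and therefore $2(\tanh p'u-\tanh pu)\ge(p'-p)u$. So the integral in \eqref{eq:gain} is at least
$$
K\delta\int_{\tau(\xi)}^{T/2}u\,du\ge\frac{K\delta T^2}{9}=\frac{K\kappa\,\delta}{9p}.
$$
Take $K=9C_1/\kappa$. Then \eqref{eq:gain} and \eqref{eq:loss} give $G_{p'}(\z)\ge G_{p'}(1,\xi)$. This contradicts the choice of $\z$ and proves the claim.

Put $h=K\delta\in(0,p]$. The claim and \eqref{eq:above} give
$$
\xi_{p+h}-\xi_p\ge\xi-\xi_p\ge\frac{h}{2K}>ph
$$
as soon as $p<1/(2K)$. Thus $p\in\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The minimum of $|x|^p+|y|^p$ over the non-zero points of $\Lambda(\xi_p)$ is $1+\xi_p^p$. So Theorem \ref{thm:criterion} gives \eqref{eq:formula} and the list of critical lattices. The two lattices are distinct because $0<\xi_p<1$.

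To bound the measure of $\cE$ we use the covering argument from the Hardy--Littlewood maximal inequality. Let $\varepsilon$ be small. To each $p\in\cE\cap(\varepsilon/2,\varepsilon]$ attach an interval $[p,p+h]$ as in \eqref{eq:E}. By Lemma \ref{lem:mono} and \eqref{eq:xiupper} we have $ph\le\xi_{2p}-g\ll\rho_{2p}$, so $h\le\varepsilon^2$.

By Vitali's lemma there is a disjoint subfamily of these intervals whose fivefold dilates cover $\cE\cap(\varepsilon/2,\varepsilon]$. On an interval of length $h$ from this subfamily, the monotone function $\xi_p$ increases by more than $\varepsilon h/2$. Hence the outer measure of $\cE\cap(\varepsilon/2,\varepsilon]$ is at most
$$
\frac{10}{\varepsilon}\,(\xi_{\varepsilon+\varepsilon^2}-g)\ll\frac{\rho_{\varepsilon+\varepsilon^2}}{\varepsilon}\ll\frac{\rho_\varepsilon}{\varepsilon}.
$$
Summing this over $\varepsilon,\varepsilon/2,\varepsilon/4,\ldots$, we obtain the bound $O\bigl(\varepsilon^{-1}e^{-2\sqrt{\kappa/\varepsilon}}\bigr)$ for $\cE\cap(0,\varepsilon]$. Since $2\sqrt\kappa>1$, this is less than $e^{-1/\sqrt\varepsilon}$ for all small $\varepsilon$.
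\end{proof}

\section{Proof of Theorem \ref{thm:pattern}}\label{sec:proofpattern}

We first show that $\xi_p-g\gg\rho$. Let $C_2$ be a large constant, let $k$ be the least odd integer with $k\ell\ge T+C_2$, and put
$$
\xi=[0;1^k,2,2,1,1,1,\ldots]=[0;1^k,2+g^2].
$$
By \eqref{eq:ones} we have $\xi-g\asymp e^{-2C_2}\rho$. In particular $0<\xi-g\le\rho$ when $C_2$ is large. We claim that $\xi\in\cA_p$.

Suppose not. Then $\Lambda(\xi)$ has a primitive $p$-short point $\z=(x,y)=(m+n\xi,\ m\xi-n)$ with $x\ge|y|$. Lemma \ref{lem:short} with $C=1$ gives $t(\z)\ge T-O(1)$, where the constant does not depend on $C_2$. We have $x+\xi y=m(1+\xi^2)$ and $|xy|<G_p(1,\xi)$. Hence $m>0$ and
$$
m\,|m\xi-n|\le f_p(\xi)(1+o(1))=\frac{1+o(1)}{\sqrt5}<\frac12 .
$$
By Legendre's theorem \cite[Theorem 184]{HW}, $n/m$ is a convergent $n_j/m_j$ of $\xi$. We use \eqref{eq:perron} with $\eta=\xi$. Since $f_p(\xi)=(1+O(p))/\sqrt5$, the shortness of $\z$ implies
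\begin{equation}\label{eq:violate}
\lambda_j>\sqrt5\,e^{w_p(t(\z))}(1-O(p)).
\end{equation}
By \eqref{eq:three}, the right-hand side is at least $3-o(1)$.

All partial quotients of $\xi$ are $1$ or $2$, so every $\beta_j$ lies in $[\frac13,\frac34]$. If $j\notin\{k,k+1\}$, then $\alpha_{j+1}<2$ and $\lambda_j<\frac{11}4$, contrary to \eqref{eq:violate}. If $j\in\{k,k+1\}$, then the computation in the proof of Lemma \ref{lem:tail} gives $\lambda_j=3+O(p)$. In this case $t(\z)=k\ell+O(1)\ge T+1$, provided that $C_2$ is large. So \eqref{eq:three} again contradicts \eqref{eq:violate}. This proves the claim. Together with \eqref{eq:xiupper}, it shows that $\xi_p-g\asymp\rho$.

Now write $\xi_p=[0;1^k,\alpha]$ with $\alpha\in[2,\infty]$ and a new value of $k$. By \eqref{eq:ones}, $k$ is odd and $k\ell=T+O(1)$. Apply \eqref{eq:threshold} and \eqref{eq:three} to $\Lambda(\xi_p)$. For $j=k$ they give
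$$
\alpha\le3-g+O(\sqrt p)=2+g^2+O(\sqrt p).
$$
So $a_{k+1}=2$. For $j=k+1$ they give
$$
\frac1{\alpha-2}\le3-g^2+O(\sqrt p)=g^{-2}+O(\sqrt p).
$$
Therefore $\alpha=2+g^2+O(\sqrt p)=[2;2,\varphi+O(\sqrt p)]$. \qed

\section{Proof of Theorem \ref{thm:square}}\label{sec:proofsquare}

The inequality $\Delta_p\le\Delta_p^\square$ is trivial. For the other one we need a square lattice $\Lambda'$ with $\gamma_p(\Lambda')\ge\gamma_p(1-O(\rho^2))$. Put
$$
S(\xi,\eta)=\frac12\log\frac{1+\xi^2}{1+\xi\eta}.
$$

\begin{lemma}\label{lem:symm}
Let $\Lambda(\xi,\eta,s)$ be an extremal lattice satisfying \eqref{eq:local}. If $s\le S(\xi,\eta)$ and $f_p(\xi)\ge\gamma_p$, then $\gamma_p(\Lambda(\xi))\ge\gamma_p(1-O(\rho^2))$.
\end{lemma}

\begin{proof}
Put $D=1+\xi\eta$, $D'=1+\xi^2$ and $r=S(\xi,\eta)-s$. Then $r\ge0$ and $r=o(1)$. Let $\z=(x,y)=(m+n\xi,\ m\xi-n)$ be a non-zero point of $\Lambda(\xi)$. We may assume that $x\ge|y|$. If $\z$ is not $p$-short, then $G_p(\z)/D'\ge f_p(\xi)\ge\gamma_p$.

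Suppose that $\z$ is $p$-short. Then $|y|/x\ll\rho$ by Lemma \ref{lem:short}. From $mD'=x+\xi y$ and $nD'=\xi x-y$ we get
$$
m+n\eta=\frac{Dx+(\xi-\eta)y}{D'}=\frac D{D'}\,x\,(1+O(\rho^2)).
$$
Let $\tilde\z$ be the point of $\Lambda(\xi,\eta,s)$ corresponding to $(m,n)$. By homogeneity,
$$
\gamma_p\le\frac{G_p(\tilde\z)}{D}=\frac{G_p(e^{-r}x,\ e^{r}y)}{D'}\,(1+O(\rho^2)).
$$
Since $0\le r\le t(\z)$, formula \eqref{eq:w} shows that $G_p(e^{-r}x,e^ry)\le G_p(\z)$. This is also clear when $y=0$. Hence $G_p(\z)/D'\ge\gamma_p(1-O(\rho^2))$.
\end{proof}

Take an extremal lattice as in Proposition \ref{prop:local}, and rotate it if necessary so that $\xi\ge\eta$. There are two cases.

{\bf Case 1:} $s\le S(\xi,\eta)$. By \eqref{eq:upper} we have $f_p(\xi)\ge\gamma_p$. So Lemma \ref{lem:symm} applies, and we take $\Lambda'=\Lambda(\xi)$.

{\bf Case 2:} $s>S(\xi,\eta)$. Then $s>0$, because $\xi\ge\eta$. The Cauchy--Schwarz inequality gives $S(\xi,\eta)+S(\eta,\xi)\ge0$, so $-s\le S(\eta,\xi)$. Since $0<s<\tau(\eta)$ and $\xi\ge\eta$, inequality \eqref{eq:central} yields
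$$
\log\gamma_p\le\Psi(\eta,\xi,-s)\le\Psi(\eta,\eta,0)=\log f_p(\eta).
$$
So Lemma \ref{lem:symm} applies to the rotated lattice $\Lambda(\eta,\xi,-s)$, and we take $\Lambda'=\Lambda(\eta)$. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:size}]
({\bf a}) By \eqref{eq:lower}, \eqref{eq:local} and \eqref{eq:upper},
$$
f_p(\xi_p)\le\gamma_p\le f_p(g+O(\rho)).
$$
By \eqref{eq:derivs}, the derivative of $\log f_p$ at points $g+O(\rho)$ equals $\varphi/\sqrt5+o(1)$. It remains to recall that $\xi_p-g\asymp\rho$.

({\bf b}) Let $\varepsilon$ be small. By Theorem \ref{thm:pattern}, on $(0,\varepsilon)$ the function $\xi_p$ is greater than $g$ and tends to $g$ as $p\to0$. It also omits the values $[0;1^k,4]$ with $k$ odd, which decrease to $g$. So this monotone function has a jump at some point $p^*\in(0,\varepsilon)$. Let $\xi^-<\xi^+$ be its one-sided limits there.

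Letting $p$ decrease to $p^*$ in \eqref{eq:lower} and using the continuity of $\gamma_p$, we get
$$
\gamma_{p^*}\ge f_{p^*}(\xi^+)>f_{p^*}(\xi^-).
$$
Therefore $\gamma_p>f_p(\xi_p)$ for all $p<p^*$ close enough to $p^*$. This is the required inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dirichlet}]
We follow the argument of \cite{MS}. By Mahler's theorem and the continuity of $\gamma_p(\Lambda)$ in $\Lambda$, the number $\theta$ is non-improvable if and only if $\Lambda_\theta(Q)$ accumulates at an extremal lattice as $Q\to\infty$. By Theorem \ref{thm:criterion}, this means that along a sequence $Q\to\infty$ the lattice $\Lambda_\theta(Q)$ equals $\Lambda(\xi,\eta,s)$, up to scaling and reflection, with $(\xi,\eta,s)\to(\xi_p,\xi_p,0)$.

Suppose that this holds. The basis vectors with $(m,n)=(1,0)$ and $(0,1)$ come from integer pairs $(q,a)$ and $(q',a')$. They satisfy $|qa'-q'a|=1$, $q>q'>0$ and
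$$
\eta=\frac{q'}q,\qquad \xi=-\frac{q\theta-a}{q'\theta-a'}.
$$
Thus $\theta=(a\omega+a')/(q\omega+q')$ with $\omega=1/\xi>1$. By \cite[Theorem 172]{HW}, the fractions $a'/q'$ and $a/q$ are consecutive convergents of $\theta$. Hence
\begin{equation}\label{eq:tails}
\xi=[0;b_{\nu+1},b_{\nu+2},\ldots],\qquad\eta=[0;b_\nu,\ldots,b_1]
\end{equation}
for some $\nu$, and $\nu\to\infty$ because $q\asymp Q$.

Conversely, let $a'/q'$ and $a/q$ be the convergents of $\theta$ with indices $\nu-1$ and $\nu$. Choose $Q$ so that $Q^2=q/|q'\theta-a'|$. Then, up to scaling and reflection, $\Lambda_\theta(Q)$ equals $\Lambda(\xi,\eta,0)$ with $\xi$ and $\eta$ given by \eqref{eq:tails}. This proves the equivalence. The statement about the pattern follows from Theorem \ref{thm:pattern}.
\end{proof}

\end{document}
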